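\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}

\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{Finiteness properties of topological full groups \\
of shifts of finite type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H. Matui proved that
the topological full group of a one-sided irreducible shift of finite type,
restricted to any non-empty clopen set, is of type F$_\infty$.
We give a short proof which works directly with the given graph.
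It rests on a vector-valued height function and
a maximum principle for its coordinates,
and it needs no classification theorem, no Stein complex and no nerve theorem.
The argument also shows that
the commutator subgroup and the kernel of the index map
are always of type F$_\infty$.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper concerns finiteness properties of
groups of homeomorphisms arising in symbolic dynamics.
K. S. Brown \cite{Br87} proved that
the Higman-Thompson groups $V_{n,r}$ are of type F$_\infty$,
and V. V. Nekrashevych \cite{Ne04} related $V_{n,1}$
to the full shift on $n$ symbols.
H. Matui \cite{M15} extended Brown's theorem to
the \'etale groupoid $G$ of any one-sided irreducible shift of finite type
on a Cantor set $X$:
\emph{for every non-empty clopen set $Y\subset X$,
the topological full group $[[G|Y]]$ is of type F$_\infty$}
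(\cite[Theorem 6.21]{M15}).
Our purpose is to give a simpler proof of this theorem.

In Brown's method the group acts on a poset of \emph{bases},
which are partitions of $Y$ into parametrized pieces.
One moves up by splitting a piece,
and the crucial point is that a large basis should admit
many disjoint ways of merging pieces.
The general theorems of D. S. Farley and B. Hughes \cite{FH15} and
of Farley \cite{Fa23} take a property of this kind as a hypothesis.
For a shift of finite type it can fail,
because the pieces have types, one for each vertex of the graph,
and the types needed for a merge may be missing (Section 5.1).

The two proofs known to us deal with this by changing the graph.
Matui applies K. Matsumoto's classification theorem \cite{Ma13}
to bring the adjacency matrix $M$ into a canonical form.
He then passes to a subcomplex as in \cite{Br92,St92},
proves that it is contractible,
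and appeals to an inductive argument of Brown for the connectivity of links.
X. Li \cite{Li21} obtains the theorem,
and its extension to products of shifts,
by constructing a Garside structure on a category of bisections.
For graphs his criterion asks for two loops at every vertex.

We leave the graph as it is, and proceed as follows.
\begin{itemize}
\item The height of a basis $u$ is taken to be a \emph{vector} $h$,
which records the net number of splittings of each type
leading from a fixed basis $\omega$ to $u$.
It is preserved by a normal subgroup with free abelian quotient,
and we work with that subgroup (Lemma \ref{cocycle}).
\item Suppose that $h\geq0$, and let $\eta$ be a vertex where $h$ is largest.
If there is an edge from $\eta$ to $\xi$,
then at least $h(\eta)$ pieces of type $\xi$ have been created
and only $h(\xi)\leq h(\eta)$ have been used up.
So the pieces needed for a merge of type $\eta$ are
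at least as plentiful in $u$ as in $\omega$ (Lemma \ref{maximum}).
This observation replaces the classification theorem.
\item The links are handled by one retraction and one explicit homotopy
(Lemmas \ref{retract} and \ref{connected}).
Matui's theorem follows, with no restriction on the period of $M$ or on $Y$
(Theorem \ref{finite}).
\item One further lemma shows that
every subgroup containing the commutator subgroup $D([[G|Y]])$
is of type F$_\infty$ (Theorem \ref{normal}).
This applies to the kernel $[[G|Y]]_0$ of the index map.
In \cite[Corollary 6.25]{M15} these two groups were shown to be
of type F$_\infty$ when $H_1(G)=0$,
and their finite presentability was left open in general.
We have not found an answer in the literature.
\end{itemize}

Several ingredients are borrowed.
The poset of bases comes from \cite{Br87} and \cite[Section 6.5]{M15}.
The latter also contains the restriction to a part of the poset
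determined by $\omega$, a version of the complex $K_u$ below,
and the idea of merging at a vertex with a large coefficient.
The forests $T(u)$ are a form of Hughes's zipper \cite{H09},
and our homomorphism $J$ is
the usual transfer character of a commensurated set (see \cite{Co13}).
Lemma \ref{connected} adapts the idea of J. Belk and B. Forrest
\cite[Section 4]{BF19} of deducing connectivity from a single large simplex.
What is new is the use of the vector-valued height and the maximum principle.
The only outside results used in the proofs of our two theorems
are the general facts stated in Section 2.
In particular, the theorems of \cite{M15} on isomorphisms, simplicity and
abelianizations are neither used in them nor reproved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

Throughout, $(\V,\E)$ is a finite directed graph and
$M(\eta,\xi)$ is the number of edges from $\eta$ to $\xi$.
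The matrix $M$ is supposed to be irreducible and not a permutation matrix,
so that the space $X$ of right-infinite paths is a Cantor set.
A finite path $\mu$ has length $\lvert\mu\rvert\geq0$,
initial vertex $i(\mu)$ and terminal vertex $t(\mu)$.
Write $D_\xi\subset X$ for the set of paths starting at $\xi\in\V$, and
$C_\mu=\{\mu x\mid x\in D_{t(\mu)}\}$ for the cylinder set of $\mu$.
Vectors in $\Z^\V$ are compared coordinatewise,
and $\lVert a\rVert$ is the sum of the coordinates of a vector $a\geq0$.

The groupoid $G$ of the shift is the union of the basic open sets
\[
\{(\mu x,\lvert\mu\rvert-\lvert\nu\rvert,\nu x)\mid x\in D_{t(\nu)}\},
\qquad t(\mu)=t(\nu).
\]
Accordingly, by a \emph{$G$-map} we mean
an injection from a clopen subset of $X$ into $X$
whose domain is covered by cylinder sets $C_\nu$
on each of which it has the form $\nu x\mapsto\mu x$ with $t(\mu)=t(\nu)$.
A $G$-map has clopen image,
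and inverses and composites of $G$-maps are $G$-maps.
We fix a non-empty clopen set $Y\subset X$.
The topological full group
\[
\Gamma=[[G|Y]]
\]
is the group of all $G$-maps from $Y$ onto $Y$.

For a poset $P$, let $\lvert P\rvert$ be
the simplicial complex of its non-empty finite chains.
If $P$ is non-empty and directed, then $\lvert P\rvert$ is contractible
(\cite[Proposition 9.3.14]{Ge08}).
An order preserving map $f:P\to P$ with $f(v)\geq v$ for all $v$
induces a map homotopic to the identity (\cite[1.3]{Q78}).

A group is of type F$_n$ when it has a classifying space
with finitely many cells of dimension at most $n$,
and of type F$_\infty$ when this holds for every $n$.
These properties pass to extensions and to subgroups of finite index,
and finitely generated abelian groups have all of them
(\cite[Section 7.2]{Ge08}).
We need only the most basic criterion.

\begin{theorem}[{\cite[Propositions 1.1 and 3.1]{Br87}}]\label{criterion}
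Let $n\geq1$.
A group which acts simplicially on an $n$-connected simplicial complex,
with finite vertex stabilizers and finitely many orbits of simplices,
is of type F$_{n+1}$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finiteness properties}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The poset of bases}

A \emph{piece of type $\xi$} is a $G$-map $p:D_\xi\to Y$.
For a path $\lambda$ starting at $\xi$,
the map $p\lambda:x\mapsto p(\lambda x)$ is a piece of type $t(\lambda)$.
The pieces $pe$, where $e\in\E$ and $i(e)=\xi$, are the \emph{children} of $p$.
Their images partition the image of $p$.
For a finite set $F$ of pieces,
$\rank(F)\in\Z^\V$ counts the members of $F$ of each type.

A \emph{basis} is a finite set of pieces whose images partition $Y$.
Replacing one member $p$ of a basis by its children gives another basis,
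the \emph{simple expansion} at $p$.
An \emph{expansion} is the result of finitely many such steps, possibly none.
The group $\Gamma$ acts on pieces and bases by composition,
preserving types and children.

For a basis $u$, let $T(u)$ be the set of all pieces $p\lambda$ with $p\in u$.
Distinct pairs $(p,\lambda)$ give distinct pieces.
Indeed, two of these pieces have disjoint images
unless they are of the form $p\lambda$ and $p\lambda\nu$.
An equality $p\lambda=p\lambda\nu$ with $\lvert\nu\rvert>0$
would give $x=\nu x$ for all $x\in D_{t(\lambda)}$,
making this open set a single point.
Thus $T(u)$ is a forest with root set $u$:
a member of $u$ has no parent in $T(u)$,
and every other member of $T(u)$ has exactly one.
We can therefore define a partial order on bases by
\[
u\leq v\iff T(u)\supset T(v).
\]
The simple expansion at $p$ removes just $p$ from $T(u)$.

\begin{lemma}\label{bases}
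\begin{enumerate}
\item For any $N\in\N$, some basis has at least $N$ pieces of each type.
\item Any two bases have a common expansion.
\end{enumerate}
\end{lemma}
\begin{proof}
When $C_\mu\subset Y$, let $p_\mu$ be the piece $x\mapsto\mu x$.

(1)
Choose $N\cdot\#\V$ disjoint cylinder sets in the Cantor set $Y$.
By irreducibility we may prolong their paths
so that $N$ of them end at each vertex.
Partition the rest of $Y$ into cylinder sets,
and take all the corresponding pieces $p_\mu$.

(2)
For any piece $p$, compactness shows that
$p\lambda$ is of the form $p_\mu$ whenever $\lambda$ is long enough.
So any basis has an expansion consisting of pieces $p_\mu$.
Since $p_\mu e=p_{\mu e}$, for every large $l$
we can expand further until all the paths $\mu$ have length $l$.
The result is $\{p_\mu\mid\lvert\mu\rvert=l,\ C_\mu\subset Y\}$,
whichever basis we started from.
\end{proof}

By (2), the sets $T(u)$ and $T(v)$ differ in finitely many pieces.
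Hence we may put
\[
d(u,v)=\rank(T(u)\setminus T(v))-\rank(T(v)\setminus T(u))\in\Z^\V.
\]
The $\xi$-coordinate of $d(u,v)$ is
the sum of the function $1_{T(u)}-1_{T(v)}$ over all pieces of type $\xi$.
Consequently
\begin{equation}
d(u,w)=d(u,v)+d(v,w)\quad\text{and}\quad
d(\alpha u,\alpha v)=d(u,v)\quad\forall\alpha\in\Gamma.
\label{additive}
\end{equation}

\begin{lemma}\label{cocycle}
Let $u$ and $v$ be bases.
\begin{enumerate}
\item $\rank(v)-\rank(u)=(M^t-\id)\,d(u,v)$.
\item The formula $J(\alpha)=d(u,\alpha u)$ defines
a homomorphism $J:\Gamma\to\Z^\V$ which does not depend on $u$.
\item The bases $u$ and $v$ lie in the same orbit of $\Gamma_0=\Ker J$
if and only if $d(u,v)=0$.
\item The stabilizer of $u$ in $\Gamma$ is
the finite group of all type preserving permutations of $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1)
A simple expansion at a piece of type $\eta$ removes that piece and
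adds $M(\eta,\xi)$ pieces of each type $\xi$.
This is the formula when $v$ is a simple expansion of $u$.
The general case follows from \eqref{additive} and Lemma \ref{bases} (2).

(2)
By \eqref{additive},
$d(v,\alpha v)=d(v,u)+d(u,\alpha u)+d(\alpha u,\alpha v)=d(u,\alpha u)$.
Hence
$J(\alpha\beta)=d(u,\beta u)+d(\beta u,\alpha\beta u)=J(\beta)+J(\alpha)$.

(3), (4)
A type preserving bijection $f:u\to v$ is induced
by a unique $\alpha\in\Gamma$,
namely the map equal to $f(p)\circ p^{-1}$ on the image of each $p\in u$.
This gives (4).
If $d(u,v)=0$, then such an $f$ exists by (1), and $J(\alpha)=d(u,v)=0$.
The converse is the definition of $J$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Connectivity of links}

Fix $n\geq1$ and put $m=(n{+}1)\cdot\#\E+1$.
Choose a basis $\omega$ with at least $m\cdot\#\E$ pieces of each type.
We call $h(u)=d(\omega,u)\in\Z^\V$ the \emph{height} of a basis $u$, and set
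\[
P=\{u\mid h(u)\geq0\},\qquad P_{<u}=\{v\in P\mid v<u\}.
\]
By \eqref{additive},
\begin{equation}
h(u)=h(v)+\rank(T(v)\setminus T(u))\quad\text{whenever }v\leq u.
\label{monotone}
\end{equation}
A \emph{caret} of $u$ is a piece all of whose children belong to $u$.
It does not lie in $T(u)$, because roots have no parent there.
Two carets \emph{overlap} if they have a common child.
In particular, a caret overlaps itself.

The next lemma is the maximum principle.

\begin{lemma}\label{maximum}
Let $u\in P$, and let $\eta\in\V$ be a vertex at which $h(u)$ is largest.
Then $u$ has $m$ pairwise non-overlapping carets of type $\eta$.
\end{lemma}
\begin{proof}
Write $a=h(u)\geq0$.
If $M(\eta,\xi)\geq1$, then $(M^ta)(\xi)\geq a(\eta)\geq a(\xi)$.
For such $\xi$, Lemma \ref{cocycle} (1) gives
\[
\rank(u)(\xi)\geq\rank(\omega)(\xi)\geq m\,M(\eta,\xi).
\]
So we can choose distinct pieces $p_{j,e}\in u$ of type $t(e)$,
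for $1\leq j\leq m$ and all edges $e$ starting at $\eta$.
The maps $c_j:D_\eta\to Y$ defined by $c_j(ex)=p_{j,e}(x)$
are the required carets.
\end{proof}

For $u\in P$, let $K_u$ be the finite simplicial complex whose simplices are
the non-empty sets $A$ of pairwise non-overlapping carets of $u$
with $\rank(A)\leq h(u)$.

\begin{lemma}\label{retract}
For any $u\in P$, $\lvert P_{<u}\rvert$ is homotopy equivalent to $K_u$.
\end{lemma}
\begin{proof}
For a simplex $A$ of $K_u$, let $u_A$ be the basis obtained from $u$
by replacing the children of each $c\in A$ with $c$.
Then $T(u_A)=T(u)\sqcup A$, and $u_A\in P_{<u}$ by \eqref{monotone}.

For $v\in P_{<u}$, let $A(v)$ be the set of carets of $u$ lying in $T(v)$.
No two of them overlap, since $T(v)$ is a forest.
From $A(v)\subset T(v)\setminus T(u)$ and \eqref{monotone}
we get $\rank(A(v))\leq h(u)$.
To see that $A(v)$ is non-empty, take a member $c$ of
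the finite non-empty set $T(v)\setminus T(u)$
as far as possible from the roots of $T(v)$.
Its children lie in $T(u)$ and have no parent there, so they belong to $u$.
Thus $A(v)$ is a simplex of $K_u$.

The maps $A\mapsto u_A$ and $v\mapsto A(v)$ reverse the order,
and they satisfy $A(u_A)=A$ and $u_{A(v)}\geq v$.
They therefore induce a homotopy equivalence between
the barycentric subdivision of $K_u$ and $\lvert P_{<u}\rvert$.
\end{proof}

\begin{lemma}\label{connected}
If $u\in P$ and $\lVert h(u)\rVert\geq2m\cdot\#\V$,
then $K_u$ is $n$-connected.
\end{lemma}
\begin{proof}
Let $B$ be a set of $m$ carets of type $\eta$ as in Lemma \ref{maximum}.
We have $h(u)(\eta)\geq2m\geq m+n+1$, so $B$ is a simplex of $K_u$.
By cellular approximation,
it suffices to deform the $n$-skeleton of $K_u$ into this simplex within $K_u$.

Let $z=\sum_cz_c\,c$ be a point of the $n$-skeleton,
written in barycentric coordinates, and let $A=\{c\mid z_c>0\}$.
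For $b\in B$, put $z^b=\max\{z_c\mid c\text{ overlaps }b\}$.
The carets in $A$ have at most $(n{+}1)\cdot\#\E<m$ children in total,
and so $z^b=0$ for some $b\in B$.
For $0\leq s\leq1$, define
\[
F_s(z)=\sum_c\max\{z_c-s,0\}\,c+\sum_{b\in B}\max\{s-z^b,0\}\,b.
\]
This is continuous in $(s,z)$.
It never vanishes,
since $F_0(z)=z$ and the second sum is non-zero for $s>0$.

If $c$ has a positive coefficient in the first sum and $b$ in the second,
then $z_c>s>z^b$, so $c$ and $b$ do not overlap.
Moreover, the support of $F_s(z)$ lies in $A\cup B$,
and $\rank(A\cup B)\leq h(u)$:
the $\eta$-coordinate is at most $n+1+m$,
and the other coordinates are those of $\rank(A)$.
Hence the support of $F_s(z)$ is a simplex of $K_u$, and for $s=1$ it lies in $B$.
Dividing $F_s(z)$ by the sum of its coefficients gives the deformation.
\end{proof}

We can now prove Matui's theorem.

\begin{theorem}\label{finite}
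The groups $\Gamma_0$ and $\Gamma=[[G|Y]]$ are of type F$_\infty$.
\end{theorem}
\begin{proof}
The poset $P$ contains $\omega$, and it is directed
by Lemma \ref{bases} (2) and \eqref{monotone}.
Hence $\lvert P\rvert$ is contractible.
Let $P_q=\{u\in P\mid\lVert h(u)\rVert\leq q\}$.
As $\lVert h\rVert$ is strictly increasing on $P$,
the complex $\lvert P_{q+1}\rvert$ arises from $\lvert P_q\rvert$
by attaching a cone over $\lvert P_{<u}\rvert$
for each $u\in P_{q+1}\setminus P_q$.
For $q\geq r=2m\cdot\#\V$, these complexes $\lvert P_{<u}\rvert$ are
$n$-connected by Lemmas \ref{retract} and \ref{connected},
so the cones do not change $\pi_0,\dots,\pi_n$.
It follows that $\lvert P_r\rvert$ is $n$-connected.

By Lemma \ref{cocycle} (3) and (4), $\Gamma_0$ acts on $\lvert P_r\rvert$
with finitely many orbits of vertices and finite vertex stabilizers.
If $u\leq v$ in $P_r$, then $T(u)\setminus T(v)$ has at most $r$ members and
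is closed under taking parents in $T(u)$,
so it lies in the first $r$ generations of $T(u)$.
Thus each $u$ is the least vertex of only finitely many simplices,
and there are finitely many orbits of simplices.
By Theorem \ref{criterion}, $\Gamma_0$ is of type F$_{n+1}$.

The group $\Gamma_0$ depends on neither $n$ nor $\omega$,
so it is of type F$_\infty$.
Since $\Gamma/\Gamma_0$ embeds in $\Z^\V$, so is $\Gamma$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Commutator subgroups}

In this section we draw a further consequence from Theorem \ref{finite}.
Call an element of $\Gamma$ a \emph{transposition}
if it exchanges two pieces of the same type in some basis
and fixes the other pieces of that basis.
Transpositions have order two and lie in $\Gamma_0$.
The following lemma corresponds to \cite[Lemma 6.10]{M15}.
Its proof is an exchange argument of the kind familiar from chip-firing games.

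\begin{lemma}\label{generate}
The group $\Gamma_0$ is generated by transpositions.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the subgroup which they generate.
We claim that if $v$ and $w$ are expansions of a basis $u$ and $d(v,w)=0$,
then $w\in\Lambda v$.
Fix sequences of simple expansions from $u$ to $v$ and from $u$ to $w$.
Since $d(u,v)=d(u,w)$, they have the same number of steps of each type.
We use induction on their common length, the case of length zero being trivial.

Suppose that the first step towards $v$ is at a piece $p$ of type $\xi$
and produces $u'$.
Suppose that the first step of type $\xi$ towards $w$ is
at a piece $p'$ of the basis $u''$.
Then $p$ still belongs to $u''$.
Let $\tau$ be the transposition of $u''$ exchanging $p$ and $p'$,
or the identity if $p=p'$.
Applying $\tau$ to the steps after $u''$,
we obtain a sequence from $u$ through $u''$ to $\tau w$
in which the step leaving $u''$ is at $p$.
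As $p\in u$, this step can be performed first instead.
So $v$ and $\tau w$ are expansions of $u'$, with one step fewer,
and $d(v,\tau w)=d(v,w)+J(\tau)=0$.
The claim follows by induction.

Now let $\alpha\in\Gamma_0$, let $u$ be a basis,
and let $v$ be a common expansion of $u$ and $\alpha^{-1}u$.
The claim applies to $v$ and $\alpha v$, so $\alpha v\in\Lambda v$.
The stabilizer of $v$ lies in $\Lambda$ by Lemma \ref{cocycle} (4),
and hence $\alpha\in\Lambda$.
\end{proof}

\begin{theorem}\label{normal}
Every subgroup of $[[G|Y]]$ containing $D([[G|Y]])$ is of type F$_\infty$.
In particular, $D([[G|Y]])$ and $[[G|Y]]_0$ are finitely presented.
\end{theorem}
\begin{proof}
We have $D(\Gamma)\subset\Gamma_0$.
The abelian group $\Gamma_0/D(\Gamma)$ is finitely generated
by Theorem \ref{finite}, and has exponent at most two by Lemma \ref{generate}.
So it is finite, and $D(\Gamma)$ is of type F$_\infty$.
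Any subgroup containing $D(\Gamma)$ is an extension of $D(\Gamma)$
by a subgroup of the finitely generated abelian group $\Gamma/D(\Gamma)$.
This covers $[[G|Y]]_0$,
the kernel of the index map $I:\Gamma\to H_1(G|Y)$,
because $H_1(G|Y)$ is abelian.
\end{proof}

\begin{remark}
Results of \cite{M15} identify these groups.
By \cite[Theorem 4.16 and Lemma 6.1]{M15}, $D(\Gamma)$ is simple and
the subgroups in Theorem \ref{normal} are
exactly the non-trivial normal subgroups of $\Gamma$.
Also $\Gamma_0=[[G|Y]]_0$.
Indeed, $I$ maps $\Gamma$ onto
the free abelian group $H_1(G|Y)\cong\Ker(\id-M^t)$
(\cite[Theorem 5.2 and Section 6.4]{M15}),
so it factors through $J(\Gamma)$ by Lemma \ref{generate}.
Lemma \ref{cocycle} (1) gives $J(\Gamma)\subset\Ker(\id-M^t)$,
and a comparison of ranks shows that
the surjection $J(\Gamma)\to H_1(G|Y)$ is injective.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
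\section{Examples}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The golden mean shift}

Let $\V=\{\xi,\eta\}$ and
\[
M=\begin{bmatrix}1&1\\1&0\end{bmatrix}.
\]
Each piece of type $\xi$ is the only child of a piece of type $\eta$.
So there are arbitrarily large bases in which all pieces have type $\eta$,
and these have no carets at all.
This is the obstacle to using the number of pieces as a height
on the whole poset.

On the other hand, if $h(u)=(a,b)\geq0$, then
$\rank(u)=\rank(\omega)+(b,a-b)$.
When $a\geq b$, both types are plentiful, and we use carets of type $\xi$.
When $a<b$, the pieces of type $\eta$ may have run out,
but carets of type $\eta$ require only pieces of type $\xi$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Boundary actions}

For $k\geq2$, the action of the free group of rank $k$ on its boundary
gives the groupoid $G$ of an irreducible shift of finite type
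with $H_1(G)\cong\Z^k$.
The simple group $D([[G]])$ has infinite index in $[[G]]$,
and it was shown to be finitely generated in \cite[Section 6.7.5]{M15}.
By Theorem \ref{normal}, it is of type F$_\infty$.

\end{document}
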